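\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\title{A Complete One-Loop Fixed Point for\\ Minimal SU(5) Asymptotic Grand Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that all the bulk couplings of the minimal five-dimensional $SU(5)$ model of asymptotic grand unification, including the three-family Yukawa matrices and the Higgs quartic, can flow at one loop to an ultraviolet fixed point. The known solution with asymptotically free Yukawas does not achieve this, because its quartic has a Landau pole. The pole disappears, with no new field, if the Yukawa coupling of the Dark Matter singlet is interacting in the ultraviolet. The resulting fixed point exists only for three bulk families, has a positive quartic, and is attractive for every Standard Model coupling. We prove that it can be reached from the Standard Model values, with arbitrary flavor mixing and for compactification scales down to 1~TeV, and we bound the required singlet coupling from both sides.
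\end{abstract}

\section{Introduction}\label{sec:1}

Grand unification~\cite{GG} traditionally asks the three gauge couplings of the Standard Model (SM) to meet at a finite energy. A compact extra dimension offers another option. The Kaluza-Klein (KK) modes make the running linear in the energy~\cite{DDG1}, and can drive the couplings towards a common ultraviolet (UV) fixed point~\cite{DDG2,Gies,Morris}. Such an asymptotic Grand Unified Theory (aGUT) is only as good as its worst coupling: a pole in any bulk interaction ends the flow before the fixed point is reached.

The first explicit aGUT was built on $SU(5)$ by Cacciapaglia, Cornell, Cot and Deandrea~\cite{CCCD}. It conserves baryon number, and the lightest of its new states, called Indalo states, is a Dark Matter candidate for an inverse radius $1/R\approx2.4$~TeV. Their analysis established asymptotic freedom of the bulk Yukawa couplings only for $1/R\gtrsim3\cdot10^5$~TeV. It kept the couplings of the third family alone, and did not include the Higgs quartic.

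Later work has mostly turned to larger groups. A classification based on gauge and Yukawa fixed points set $SU(5)$ aside in favor of two $SU(6)$ models~\cite{SUN}, and orbifold stability then selected one $SU(6)$ and one $SU(8)$ model~\cite{Stab}. There are also studies of $SO(10)$~\cite{SO10a,SO10b}, and an $E_6$ model where supersymmetry ties the bulk Yukawas to the gauge coupling~\cite{E6}. Recently, Ref.~\cite{Ren} established the one-loop renormalization of five-dimensional (5D) gauge-Yukawa theories, and discussed the general conditions for fixed points of all the bulk couplings, quartics included. To our knowledge, no non-supersymmetric aGUT has been shown to connect the measured couplings to such a complete fixed point.

Here we show that the original $SU(5)$ model does so, at the one-loop order used in these studies. We first find that its quartic has a Landau pole whenever all the Yukawas are asymptotically free. We then find a complete fixed point where a single Yukawa coupling survives, that of the Indalo singlet. This coupling gives mass to no SM particle, so the SM parameters stay free. Finally, we prove that trajectories starting from the SM values end on this fixed point. The proof covers full $3\times3$ Yukawa matrices and requires no numerical integration.

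The mechanism has a four-dimensional ancestor. In totally asymptotically free theories one studies ratios of couplings~\cite{CEL,PR}, and a Yukawa coupling locked to the gauge one is known to help the quartics~\cite{Chang,GISS}. What is new here is its realization in an aGUT, together with the control of the whole flow.

Section~\ref{sec:2} recalls the model, and section~\ref{sec:3} the gauge running and the matching to the SM. Section~\ref{sec:4} contains the main results. Their implications and limits are discussed in section~\ref{sec:5}, before we conclude in section~\ref{sec:6}. The derivations are completed in three appendices.

\section{The Model}\label{sec:2}

We use the fields and the bulk interactions of Ref.~\cite{CCCD}, including the singlet introduced there as Dark Matter. Only the notation is different.

\subsection{Boundary conditions}

An $SU(5)$ gauge field and a scalar $\phi$ in the $\bf5$ propagate on $S^1/(\mathbb Z_2\times\mathbb Z_2')$. The Dirac fermions fill the antisymmetric powers of the fundamental, $\Psi_k\in\Lambda^k{\bf 5}$ with $k=0,\dots,5$, as shown in Table~\ref{tab:1}. There are $n_g$ copies of $\Psi_1,\dots,\Psi_5$. One copy of $\Psi_0$ is enough for our purposes.

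Let $P={\rm diag}(+,+,+,-,-)$ act on every gauge index. The two reflections are
\begin{equation}
\begin{aligned}
x^5\to-x^5:&\quad A_\mu\to PA_\mu P\,, &&\phi\to-P\phi\,, &&\Psi_k\to P\gamma_5\Psi_k\,,\\
x^5\to\pi R-x^5:&\quad A_\mu\to A_\mu\,, &&\phi\to\phi\,, &&\Psi_k\to(-1)^{k+1}\gamma_5\Psi_k\,,
\end{aligned}
\end{equation}
with opposite signs for $A_5$, and with $\gamma_5=+1$ on right-handed fields. The zero modes are the SM fields and the right-handed neutrinos. The lightest mode of $\Psi_0$ is the Indalo singlet $\mathcal S$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Field & $\Psi_0$ & $\Psi_1$ & $\Psi_2$ & $\Psi_3$ & $\Psi_4$ & $\Psi_5$\\ \hline
Name in Ref.~\cite{CCCD} & $\psi_1'$ & $\psi_5$ & $\psi_{10}$ & $\psi_{\overline{10}}$ & $\psi_{\overline5}$ & $\psi_1$\\
Zero modes & none & $d_R$ & $q_L$ & $u_R,\ e_R$ & $l_L$ & $\nu_R$\\
Casimir $C_k$ & $0$ & $12/5$ & $18/5$ & $18/5$ & $12/5$ & $0$\\ \hline
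\end{tabular}
\caption{The bulk fermions.}\label{tab:1}
\end{table}

\subsection{Bulk interactions}

As is customary for $SO(10)$ spinors~\cite{MS}, we view $\Lambda^k{\bf5}$ as the $k$-particle space of five fermionic oscillators, $\{a_i,a_j^\dagger\}=\delta_{ij}$. The Yukawa couplings then form a chain:
\begin{equation}\label{eq:L}
-\mathcal L_{\rm int}=\sum_{k=0}^4\left(\overline\Psi_{k+1}\,y_k\,\phi^ia_i^\dagger\,\Psi_k+{\rm h.c.}\right)+\lambda\,(\phi^\dagger\phi)^2\,.
\end{equation}
We factor the volume out of the action, so that $y_k$, $\lambda$ and the bulk gauge coupling $g_5$ are dimensionless. Up to Hermitian conjugation, the flavor matrices $y_1,y_2,y_3,y_4$ are the down, up, charged lepton and neutrino Yukawas, normalized as in the SM. The coupling $y_0$, called $Y'_\nu$ in Ref.~\cite{CCCD}, is that of the Indalo singlet. Mass terms do not enter the equations below and are omitted.

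\section{Gauge running and asymptotic unification}\label{sec:3}

At one loop, the bulk couplings have linear divergences, while the logarithmic ones renormalize operators on the boundaries~\cite{GGH,Ren}. Bulk divergences are local, hence they respect $SU(5)$ and do not depend on the boundary terms. The renormalization group equations (RGEs) for $g_5$, $y_k$ and $\lambda$ therefore form a closed system.

With $t=\ln\mu R$, $S=\mu R$ and $\alpha_5=g_5^2/4\pi$, the gauge RGE is~\cite{CCCD,SUN}
\begin{equation}\label{eq:b}
2\pi\frac{d\alpha_5}{dt}=-b\,S\,\alpha_5^2\,,\qquad b=\frac{52}3-\frac43\sum_fT(R_f)=\frac{52-16n_g}{3}\,,
\end{equation}
where $T(R_f)$ is the Dynkin index of a bulk fermion. For $n_g\le3$ the effective coupling $\tilde\alpha_5=S\alpha_5$ tends to $2\pi/b$ from any positive initial value. We will measure the energy by
\begin{equation}\label{eq:s}
s=\int_0^t\frac{\tilde\alpha_5}{2\pi}\,dt'=\frac1b\ln\left[1+\frac{b\,\alpha_5(1/R)}{2\pi}(\mu R-1)\right],
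\end{equation}
which goes from $0$ to $\infty$ as $\mu$ goes from $1/R$ to $\infty$. A different normalization of $S$ would change $s(\mu)$, but not the flow in $s$ studied below.

The three SM couplings differ from $\alpha_5$ through the kinetic terms localized at $x^5=0$, where $SU(5)$ is broken~\cite{HN}:
\begin{equation}
\frac1{\alpha_i}=\frac1{\alpha_5}+\delta_i\,,\qquad i=1,2,3\,.
\end{equation}
The $\delta_i$ run logarithmically and $1/\alpha_5$ grows linearly, so that $\alpha_i/\alpha_5\to1$. This is asymptotic unification.

We match to the SM at tree level at $\mu=1/R$, with no boundary terms for the matter fields at that scale. Then $y_1,\dots,y_4$ and $\lambda$ take their SM values. We also take the boundary gauge kinetic terms to be non-negative there, $\delta_i\geq0$, which amounts to
\begin{equation}\label{eq:match}
\alpha_5(1/R)\ge\alpha_3(1/R)\,.
\end{equation}
(At very high scales $\alpha_3$ is no longer the largest SM coupling, and $\delta_i\ge0$ is stronger than this.) Our results hold for every $\alpha_5$ allowed by Eq.~\eqref{eq:match}. Ref.~\cite{CCCD} instead varied $\alpha_5$ between $\alpha_1$ and $\alpha_3$ as an uncertainty, which left the fate of the top Yukawa undecided at low $1/R$. In the present language, $\alpha_5<\alpha_3$ means a negative boundary kinetic term for the gluons.

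\section{Running of the Yukawa and quartic couplings}\label{sec:4}

We follow the prescription of Refs.~\cite{DDG1,CCCD}: the coefficient of $S$ in an RGE is the four-dimensional one-loop contribution of a complete KK level. We define
\begin{equation}
X_k=\frac{y_k}{g_5}\,,\qquad z=\frac{\lambda}{g_5^2}\,,\qquad T=\sum_{k=0}^4\binom4k\Tr X_k^\dagger X_k\,,\qquad H=\sum_{k=0}^4\binom4k\Tr (X_k^\dagger X_k)^2\,.
\end{equation}
The computation in Appendix~\ref{app:A} gives, with a prime for $d/ds$,
\begin{align}
2X_k'&=3X_kX_k^\dagger X_k-\frac{3k}2X_kX_{k-1}X_{k-1}^\dagger-\frac{3(4-k)}2X_{k+1}^\dagger X_{k+1}X_k+(2T-d_k+b)X_k\,,\label{eq:X}\\
z'&=18z^2+\left(4T-\frac{72}5+b\right)z+\frac{66}{25}-2H\,,\label{eq:z}
\end{align}
where $d_0=d_4=6$, $d_1=d_3=93/5$ and $d_2=114/5$. Since $\tilde\alpha_5\to2\pi/b$, a zero of these equations is a fixed point of all the effective 5D couplings. We call it a \emph{complete} fixed point.

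For couplings restricted to one family, Eq.~\eqref{eq:X} agrees with Ref.~\cite{CCCD} (first arXiv version) except in the sign of the scalar vertex correction, which links neighbors in the chain. The coefficients $13$, $39/2$, $9/2$ and $18$ found there become $5$, $15/2$, $1/2$ and $2$. Our sign reproduces the known term $\frac32(Y_u^\dagger Y_u-Y_d^\dagger Y_d)$ of the SM and of universal extra dimensions. The location of the fixed point found below does not depend on it.

\subsection{Free Yukawas and the Landau pole of the quartic}\label{sec:4-1}

Suppose that all the $X_k$ tend to zero. The right-hand side of Eq.~\eqref{eq:z} then tends to a quadratic polynomial with discriminant
\begin{equation}\label{eq:disc0}
\Delta=\left(\frac{72}5-b\right)^2-\frac{4752}{25}\,.
\end{equation}
This is negative for $0.62\le b\le52/3$. At large $s$ we thus have $z'\ge c\,(1+z^2)$ for some $c>0$, and $z$ diverges at a finite energy, whatever its initial value.

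Changing the fermion content does not help. Every $2T(R_f)$ is an integer, so $b$ is a multiple of $2/3$, and the gauge fixed point requires $b\ge2/3$. Localizing the Yukawas does not help either. In that case $T=H=0$, and for $n_g=3$
\begin{equation}\label{eq:pole}
z'=18\left(z-\frac{49}{135}\right)^2+\frac{544}{2025}\,.
\end{equation}
Every solution diverges before $s=15\pi/(8\sqrt{17})$. By Eq.~\eqref{eq:s} this means $\mu R<1+27/\alpha_5(1/R)$, which is about $340$ for $\alpha_5=0.08$.

\subsection{The complete fixed point}\label{sec:4-2}

Some bulk Yukawa must therefore remain interacting. The top is not a good candidate. For $n_g=3$ its fixed point is at $y_t^2/g_5^2=322/225$, where the constant term of Eq.~\eqref{eq:z} is negative. The attractive root for $z$ is then negative too. Moreover $2T>d_4-b$ there, so that small bulk neutrino Yukawas grow in the UV.

Consider instead $X_1=\dots=X_4=0$, and allow for the moment any number of copies of $\Psi_0$. At a zero of Eq.~\eqref{eq:X}, the matrix $X_0^\dagger X_0$ has $r\le n_g$ non-zero eigenvalues, all equal to
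\begin{equation}
x=\frac{6-b}{3+2r}\,,\qquad\mbox{with}\quad T=rx\,,\quad H=rx^2\,.
\end{equation}
For $n_g\le2$ we have $b>6$, which leaves only the case $r=0$ excluded above. For $n_g=3$ the discriminant of Eq.~\eqref{eq:z} is $(196/15-4rx)^2-72\,(66/25-2rx^2)$, that is
\begin{equation}
\Delta=-\frac{4352}{225}\,,\quad+\frac{5056}{225}\,,\quad-\frac{512}{225}\,,\quad-\frac{54848}{2025}\qquad\mbox{for}\quad r=0,\ 1,\ 2,\ 3\,.
\end{equation}
Hence a complete fixed point with free quark and lepton Yukawas exists if and only if $n_g=3$ and $r=1$. Writing $u=\Tr X_0^\dagger X_0$, it lies at
\begin{equation}\label{eq:FP}
u_*=\frac{14}{15}\,,\qquad z_\pm=\frac{35\pm2\sqrt{79}}{135}\,,
\end{equation}
where $z_-\approx0.128$ and $z_+\approx0.391$ are the roots of $18z^2-\frac{28}3z+\frac{202}{225}$. The UV-attractive root is $z_-$, and it is positive. The effective couplings at this point are
\begin{equation}\label{eq:FP2}
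\tilde\alpha_5^*=\frac{3\pi}2\,,\qquad\left(\frac{S|y_0|^2}{4\pi}\right)^*=\frac{7\pi}5\,,\qquad\left(\frac{S\lambda}{4\pi}\right)^*=\frac{(35-2\sqrt{79})\,\pi}{90}\,.
\end{equation}

Linearizing Eqs.~\eqref{eq:b}, \eqref{eq:X} and \eqref{eq:z}, with $ds/dt\to3/4$, gives the exponents of Table~\ref{tab:2}. The direction of $X_0$ can be changed by a flavor rotation and is not a physical parameter of the fixed point. The only repulsive direction is $u$. A UV-complete flow thus imposes one condition, which can be solved for $|y_0|$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|}
\hline
Deviation from the fixed point & $\theta$\\ \hline
gauge coupling & $1$\\
squared entries of $X_2$ (up) & $147/10$\\
squared entries of $X_1$ (down), along or orthogonal to $X_0$ & $63/5$ or $231/20$\\
squared entries of $X_3$ (charged leptons) & $231/20$\\
squared entries of $X_4$ (neutrinos) & $21/10$\\
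other eigenvalues of $X_0^\dagger X_0$, if there are several $\Psi_0$ & $21/10$\\
$z-z_-$ & $2\sqrt{79}/5$\\
$u-u_*$ & $-7/2$\\ \hline
\end{tabular}
\caption{Each deviation scales as $\mu^{-\theta}$, so $\theta>0$ means UV-attractive.}\label{tab:2}
\end{table}

\subsection{From the Standard Model to the fixed point}\label{sec:4-3}

The linear analysis does not tell whether the fixed point can be reached, because the top Yukawa starts far from it and initially dominates the flow. We now settle this for $n_g=3$ and a single $\Psi_0$, so that $X_0$ is a vector in flavor space. Let
\begin{equation}
x_k=\Tr X_k^\dagger X_k\,,\qquad u=x_0\,,\qquad w=x_2\,,\qquad v=4x_1+4x_3+x_4\,,\qquad h=\frac{\Tr(X_2^\dagger X_2)^2}{w^2}\,.
\end{equation}
Here $w$ is essentially $y_t^2/g_5^2$, $v$ collects the small Yukawas, and $h\le1$ measures the dominance of the top among the up-type quarks. A subscript $0$ on $u,w,v,h,z$ denotes the value at $\mu=1/R$. Assume that
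\begin{equation}\label{eq:hyp}
0<w_0\le1\,,\qquad v_0\le\frac1{200}\,,\qquad h_0\ge0.99\,,\qquad z_0\le\frac18\,.
\end{equation}
Mixing angles and phases are arbitrary. Fix the initial $X_1,\dots,X_4$, $z_0$ and the direction of $X_0$, and let $u_0\ge0$ vary. In Appendix~\ref{app:B} we prove the following statements about Eqs.~\eqref{eq:X} and \eqref{eq:z}.
\begin{enumerate}
\item[(a)] \emph{For each $u_0$, either a coupling diverges at a finite energy, or the solution exists at all energies and $(u,w,v,z)\to(u_*,0,0,z_-)$.}
\item[(b)] \emph{The second case occurs for at least one $u_0$, and every such $u_0$ obeys}
\begin{equation}\label{eq:pred}
0.92\left(1-\frac{10\,w_0}{13}\right)^{4/5}\le u_0\le\frac{14}{15}\,e^{-45w_0/98}\,.
\end{equation}
\item[(c)] \emph{On these trajectories $\lambda$ is positive at all $\mu\ge1/R$, provided that}
\begin{equation}\label{eq:stab}
z_0>\frac45\left[\max\left(0,\,w_0-\frac14\right)\right]^2.
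\end{equation}
\end{enumerate}

The SM satisfies Eq.~\eqref{eq:hyp}. At 3~TeV its running couplings are~\cite{AM,Buttazzo}
\begin{equation}\label{eq:SM}
g_3\approx1.00\,,\quad y_t\approx0.83\,,\quad y_b\approx0.013\,,\quad y_\tau\approx0.010\,,\quad\lambda\approx0.08\,.
\end{equation}
For $g_5=g_3$ these give $w_0\approx0.68$, $v_0\approx10^{-3}$ and $z_0\approx0.08$, while $1-h_0\approx2y_c^2/y_t^2<10^{-4}$. A larger $g_5$ preserves all four inequalities. From 1~TeV up to the Planck scale, the SM running keeps $y_t/g_3<0.9$, $y_b/g_3<0.02$, $y_\tau/g_3<0.025$ and $\lambda/g_3^2<0.1$~\cite{Buttazzo}. Statements (a) and (b) therefore apply at any compactification scale in this range. We have assumed small neutrino Yukawas, $x_4\le5\cdot10^{-4}$, which includes the case of Dirac neutrinos.

\section{Indalo phenomenology and range of validity}\label{sec:5}

\subsection{The coupling of the Indalo singlet}

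In Ref.~\cite{CCCD}, $y_0$ only had to be large enough for the heavier Indalo states to decay. It is now tied to the gauge and top couplings by Eq.~\eqref{eq:pred}. For the values in Eq.~\eqref{eq:SM} and $g_5=g_3$,
\begin{equation}
0.71\lesssim|y_0(1/R)|\lesssim0.83\,.
\end{equation}
At the same scale, Eq.~\eqref{eq:stab} holds for all $\alpha_5\ge1.5\,\alpha_3$. Indeed, at the lower end $z_0\approx0.053$ against a required $0.035$, and the ratio of the two grows with $\alpha_5$. The bulk quartic then never turns negative, unlike that of the SM. Eq.~\eqref{eq:stab} is only a sufficient condition, and we have not determined the sign of $\lambda$ at intermediate energies for $\alpha_5=\alpha_3$.

No field or bulk interaction has been added, so the proton and the lightest Indalo remain stable. The region $1/R\approx2.4$~TeV is now compatible with a complete flow of the bulk couplings. Its phenomenology needs to be revisited, however. A sizeable $y_0$ mixes $\mathcal S$ with the neutral Indalo doublet, which matters for direct detection. The $\delta_i$ also shift the gauge KK modes, which matters for the bounds of Ref.~\cite{EW}. Table~\ref{tab:2} shows that the fixed point also tolerates further singlets with small couplings.

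\subsection{Limits of the analysis}

Our results are exact statements about the one-loop bulk RGEs, and three limits should be kept in mind.

Firstly, the matching is done at tree level, and we do not follow the logarithmic running of the boundary operators.

Secondly, the coefficients of a power-law running depend on the scheme. In Appendix~\ref{app:C} we vary the weight of the $A_5$ loops between the KK prescription and the leading order of the $4+\epsilon$ expansion. A complete fixed point with positive quartic, attractive for all the SM couplings, exists throughout. The pole of section~\ref{sec:4-1} is less robust, as it disappears near the $4+\epsilon$ end.

Thirdly, higher loops are not suppressed by a small parameter, as the large exponents in Table~\ref{tab:2} indicate. This issue already affects the gauge fixed point of Ref.~\cite{CCCD}. For $SU(N)$ with $N_f$ fundamentals, Ref.~\cite{Loops} finds that the 5D fixed point is lost above $N_f\approx2.1N$ in a three-loop construction, but persists at four loops. Three bulk families have the Dynkin index of $N_f=4.8N$, in the region where this question is open. We do not claim to resolve it.

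\section{Conclusions}\label{sec:6}

We have derived the one-loop bulk RGEs of the minimal $SU(5)$ aGUT, with three-family Yukawa matrices and the Higgs quartic. Asymptotically free Yukawas lead to a pole in the quartic. The model nevertheless has a complete fixed point, Eq.~\eqref{eq:FP2}, at which the Indalo singlet is interacting and the quartic is positive. We proved that this point is reached from the SM values for compactification scales down to 1~TeV, where earlier results covered the Yukawa couplings alone and required $1/R\gtrsim3\cdot10^5$~TeV.

The gauge running allows at most three bulk families, and this fixed point needs at least three. At one loop, neither a larger group nor supersymmetry is required to keep all the bulk couplings finite.

\appendix

\section{Details of the RGEs}\label{app:A}

The logarithmic divergences of the dimensionless couplings do not depend on the KK mass. A complete level therefore contributes as the dimensionally reduced theory. This contains the Dirac fermions, $\phi$, the vector $A_\mu$ and the adjoint scalar $A_5$. With $G^A$ the generators, the latter interacts through
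\[
-\mathcal L\supset g_5A_5^A\,\overline\Psi i\gamma_5G^A\Psi+g_5^2\,|A_5^AG^A\phi|^2\,.
\]
We work with $SU(N)$, where $C_k=k(N-k)(N+1)/2N$, so that the result can be checked at $N=2$.

\subsection{Yukawa couplings}

For real scalars $\varphi_a$ and Dirac fermions with $-\mathcal L=\varphi_a\overline\Psi_R\mathcal Y_a\Psi_L+{\rm h.c.}$, the general one-loop result is~\cite{CEL,MV}
\begin{equation}\label{eq:MV}
\begin{aligned}
16\pi^2\beta_a={}&\tfrac12\left(\mathcal Y_b\mathcal Y_b^\dagger\mathcal Y_a+\mathcal Y_a\mathcal Y_b^\dagger\mathcal Y_b\right)+2\,\mathcal Y_b\mathcal Y_a^\dagger\mathcal Y_b\\
&+\mathcal Y_b\Tr\left(\mathcal Y_b^\dagger\mathcal Y_a+\mathcal Y_a^\dagger\mathcal Y_b\right)-3g_5^2\{C,\mathcal Y_a\}\,,
\end{aligned}
\end{equation}
where $C$ is the fermion Casimir. For the components of $\phi$, the $\mathcal Y_a$ are Hermitian.

For $A_5$ in the loop, $\mathcal Y_b=\pm ig_5G^A$. The trace term vanishes, and the first two terms give $\frac12g_5^2\{C,\mathcal Y_a\}-2g_5^2G^A\mathcal Y_aG^A$. Gauge invariance implies $[G^A,[G^A,\mathcal Y_a]]=C_1\mathcal Y_a$, that is $2G^A\mathcal Y_aG^A=\{C,\mathcal Y_a\}-C_1\mathcal Y_a$. Adding the last term of Eq.~\eqref{eq:MV}, the gauge contribution to $y_k$ is $-d_kg_5^2y_k$, with
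\begin{equation}\label{eq:dk}
d_k=3(C_k+C_{k+1})+\left[\tfrac12(C_k+C_{k+1})-C_1\right].
\end{equation}
The square bracket is due to $A_5$.

For $\phi$ in the loop, let $\mathcal A_i$ act as $y_ka_i^\dagger$ on $\Psi_k$. The sum over real components gives $\mathcal Y_bM\mathcal Y_b=\sum_i(\mathcal A_iM\mathcal A_i^\dagger+\mathcal A_i^\dagger M\mathcal A_i)$ for any matrix $M$. On $\Lambda^k$,
\begin{equation}
\begin{gathered}
\sum_ia_i^\dagger a_i=k\,,\qquad\sum_ia_ia_i^\dagger=N-k\,,\\
\sum_ia_i^\dagger a_j^\dagger a_i=-k\,a_j^\dagger\,,\qquad\sum_ia_ia_j^\dagger a_i^\dagger=-(N-k-1)\,a_j^\dagger\,.
\end{gathered}
\end{equation}
Define $V_k=k\,y_ky_{k-1}y_{k-1}^\dagger+(N-k-1)\,y_{k+1}^\dagger y_{k+1}y_k$. The first line turns the self-energy term of Eq.~\eqref{eq:MV} into $\frac{N+1}2y_ky_k^\dagger y_k+\frac12V_k$. The second line turns the vertex term into $-2V_k$, where the minus sign comes from one anticommutation.

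Finally, $a_j^\dagger$ is non-zero on $\binom{N-1}k$ basis states of $\Lambda^k$. The trace term is thus $2T_yy_k$, where $T_y=\sum_k\binom{N-1}k\Tr y_k^\dagger y_k$. Altogether,
\begin{equation}\label{eq:yN}
\frac{16\pi^2}S\frac{dy_k}{dt}=\frac{N+1}2\,y_ky_k^\dagger y_k-\frac32V_k+\left(2T_y-d_kg_5^2\right)y_k\,.
\end{equation}

\subsection{Quartic coupling}

In Landau gauge the one-loop potential gives~\cite{CW,MV}
\begin{equation}
\frac{16\pi^2}S\frac{d\lambda}{dt}=\frac{{\rm STr}\,\mathcal M^4}{2\rho^2}+4\lambda\left(2T_y-3C_1g_5^2\right),\qquad\rho=\phi^\dagger\phi\,.
\end{equation}
The supertrace has weights $1$, $3$ and $-4$ for real scalars, vectors and Dirac fermions. The field-dependent squared masses are as follows.
\begin{itemize}
\item For $\phi$: $6\lambda\rho$ once, and $2\lambda\rho$ with multiplicity $2N-1$.
\item For $A_\mu$, and equally for $A_5$: $g_5^2\rho/2$ with multiplicity $2(N-1)$, and $g_5^2\rho\,(N-1)/N$ once.
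\item For the fermions: since $(\phi^ia_i^\dagger)^2=0$, one has $\Tr\mathcal M^4=2H_y\rho^2$, where $H_y=\sum_k\binom{N-1}k\Tr(y_k^\dagger y_k)^2$.
\end{itemize}
Hence
\begin{equation}\label{eq:lN}
\frac{16\pi^2}S\frac{d\lambda}{dt}=4(N+4)\lambda^2+\left(8T_y-12C_1g_5^2\right)\lambda+\frac{(N-1)(N^2+2N-2)}{N^2}\,g_5^4-4H_y\,.
\end{equation}
For $N=5$, Eqs.~\eqref{eq:yN} and \eqref{eq:lN} together with $ds/dt=Sg_5^2/8\pi^2$ give Eqs.~\eqref{eq:X} and \eqref{eq:z}.

For $N=2$ the chain is $d_R$, $q_L$, $u_R$. We then recover the terms $\frac32(Y_u^\dagger Y_u-Y_d^\dagger Y_d)$ and $-\frac{15}8g_2^2$ in the Yukawa RGE, and $24\lambda^2-9g_2^2\lambda+\frac32g_2^4$ in the quartic one. These are the known contributions of a KK level in universal extra dimensions~\cite{CL,BMOZ}, once $\lambda$ is normalized as in Eq.~\eqref{eq:L}.

\section{Details of the flow to the fixed point}\label{app:B}

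We prove statements (a)--(c) of section~\ref{sec:4-3}. Throughout, $b=4/3$ and
\begin{equation}\label{eq:TH}
T=u+6w+v\,,\qquad0\le H-u^2-6hw^2\le v^2\,.
\end{equation}
Eq.~\eqref{eq:X} does not contain $z$, so we solve it first.

\subsection{Reduction to scalar inequalities}

With $\|M\|^2=\Tr M^\dagger M$, Eq.~\eqref{eq:X} gives
\begin{equation}
x_k'=3\Tr(X_k^\dagger X_k)^2-\frac{3k}2\|X_kX_{k-1}\|^2-\frac{3(4-k)}2\|X_{k+1}X_k\|^2+(2T-d_k+b)\,x_k\,.
\end{equation}
All the dependence on the mixing is in the two negative terms. We use $\|X_{k+1}X_k\|^2\le x_{k+1}x_k$ and $\Tr(X_k^\dagger X_k)^2\le x_k^2$, the latter being an equality for $k=0$. This yields
\begin{gather}
u'=u\left(5u-\tfrac{14}3+F\right),\qquad12w\le F\le12w+2v\,,\label{eq:u}\\
-\tfrac{322}{15}\,w\le w'\le w\left(15w+2u+2v-\tfrac{322}{15}\right),\label{eq:w}\\
v'\le v\left(5v+12w+2u-\tfrac{14}3\right).\label{eq:v}
\end{gather}

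To control $h$, let $m_n=\Tr(X_2^\dagger X_2)^n$. Then
\[
m_n'=n\left[3m_{n+1}-e_n+(2T-d_2+b)\,m_n\right],
\]
where $e_n=3\Tr[X_1X_1^\dagger(X_2^\dagger X_2)^n]+3\Tr[X_3^\dagger X_3(X_2X_2^\dagger)^n]$ lies between $0$ and $3(x_1+x_3)m_n$. Since $h=m_2/m_1^2$, and $m_1m_3\ge m_2^2$ by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:h}
(\ln h)'\ge-6(x_1+x_3)\ge-\tfrac32v\,.
\end{equation}

\subsection{Decay of the quark and lepton Yukawas}\label{app:B2}

Consider any interval starting at $s=0$ on which $u\le u_*$. As long as $v\le1/30$, Eqs.~\eqref{eq:w} and \eqref{eq:v} imply
\begin{equation}\label{eq:wv}
w'\le-15\,w\,(1.3-w)\,,\qquad v'\le v\left(12w-\tfrac52\right).
\end{equation}
Thus $w$ decreases, with $w\le e^{-9s/2}$. Dividing the first inequality by $1.3-w$ and integrating, we find for $s_1\le s_2$
\begin{equation}\label{eq:intw}
\exp\left(12\int_{s_1}^{s_2}w\,ds\right)\le\left(1-\frac{w(s_1)}{1.3}\right)^{-4/5}\le\left(\frac{13}3\right)^{4/5}<3.24\,.
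\end{equation}
The second inequality then gives $v\le3.24\,v_0\,e^{-5s/2}$, so $v$ never reaches $1/30$. These bounds therefore hold on the whole interval. With Eqs.~\eqref{eq:h} and \eqref{eq:u} they give
\begin{equation}\label{eq:apriori}
v\le\frac{e^{-5s/2}}{60}\,,\qquad\int v\,ds\le\frac1{150}\,,\qquad h\ge0.98\,,\qquad\exp\int F\,ds<K\equiv\frac{10}3\,.
\end{equation}
In particular, no Yukawa coupling can diverge while $u\le u_*$.

\subsection{The singlet coupling}

We use a shooting argument in $u_0>0$. Let $U_+$ be the set of $u_0$ for which $u>u_*$ at some $s\geq0$, and $U_-$ the set for which $u<1/4$ at some $s\geq0$. Both are non-empty. Both are open, by continuous dependence on the initial data.

Once $u>u_*$, Eq.~\eqref{eq:u} gives $u'\ge5u(u-u_*)$. Then $u$ keeps growing, and the solution diverges at finite $s$. This is the fate of $U_+$.

Suppose instead that $u(s_1)<1/4$. By the previous remark, $u\le u_*$ up to $s_1$. Set $p=1/u$, $p_*=15/14$ and $a=14/3$, so that $p'=(a-F)p-5$. With $I(s)=\int_{s_1}^sF$,
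\begin{equation}\label{eq:p}
p(s)=e^{a(s-s_1)-I(s)}\left[p(s_1)-5\int_{s_1}^se^{-a(\sigma-s_1)+I(\sigma)}\,d\sigma\right].
\end{equation}
While $u\le u_*$ we have $1\le e^I<K$. Since $p(s_1)>4>Kp_*$, it follows that
\begin{equation}
p(s)\ge p_*+\left(\frac{p(s_1)}K-p_*\right)e^{a(s-s_1)}>p_*\,.
\end{equation}
So $u$ never reaches $u_*$, and it tends to zero. The sets $U_+$ and $U_-$ are therefore disjoint. On $U_-$, and also for $u_0=0$, all the $X_k$ tend to zero, and $z$ diverges as shown in section~\ref{sec:4-1}.

The half-line $u_0>0$ is connected, so some $u_0$ belongs to neither set. For any such value $1/4\le u\le u_*$ at all $s$, and the bounds of section~\ref{app:B2} hold for all $s$. As $p$ is bounded, the bracket in Eq.~\eqref{eq:p} must vanish for $s\to\infty$. Hence, for every $s_1$,
\begin{equation}\label{eq:pcrit}
\frac{u_*}{u(s_1)}=\int_{s_1}^\infty a\,e^{-a(\sigma-s_1)}\exp\left(\int_{s_1}^\sigma F\right)d\sigma\,.
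\end{equation}
This implies $u(s)\ge u_*\exp(-\int_s^\infty F)$, so that $u\to u_*$. Using Eqs.~\eqref{eq:intw} and \eqref{eq:apriori}, and $u_*e^{-1/75}>0.92$,
\begin{equation}\label{eq:ulow}
u\ge0.92\left(1-\frac w{1.3}\right)^{4/5}\ge0.92-0.71\,w\,.
\end{equation}
At $s=0$ this is the lower bound in Eq.~\eqref{eq:pred}. For the upper bound we apply Jensen's inequality to Eq.~\eqref{eq:pcrit}, with $F\ge12w_0e^{-322s/15}$ from Eq.~\eqref{eq:w}:
\begin{equation}
\ln\frac{u_*}{u_0}\ge\int_0^\infty e^{-as}F\,ds\ge\frac{12\,w_0}{a+322/15}=\frac{45}{98}\,w_0\,.
\end{equation}

\subsection{Convergence of the quartic}

It remains to show that $z\to z_-$ on these trajectories. For $z\ge0$, Eqs.~\eqref{eq:z}, \eqref{eq:TH} and \eqref{eq:apriori} give
\begin{equation}\label{eq:zup}
z'\le18z^2-13z+2.64+(4uz-2u^2)+24wz-11.76\,w^2\,.
\end{equation}
We claim that $z$ cannot cross from below the barrier $Z(w)=\max\{1/8,\,(1-w)/4\}$.

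For $w\ge1/2$ and $z=1/8$, the parenthesis in Eq.~\eqref{eq:zup} is at most $1/32$, and $3w-11.76w^2\le-1.44$. Thus $z'\le1.29625+0.03125-1.44<0$.

For $w\le1/2$ and $z=(1-w)/4$, the parenthesis decreases with $u$ in the range allowed by Eq.~\eqref{eq:ulow}. We may then set $u=0.92-0.71w$. With Eq.~\eqref{eq:wv},
\begin{equation}
(z-Z)'=z'+\tfrac14w'\le-0.2578+3.1078\,w-13.1832\,w^2\,.
\end{equation}
This is negative for all $w$, because $3.1078^2<9.7$ and $4\times0.2578\times13.1832>13.5$.

Since $z_0\le1/8\le Z$, we conclude that $z\le1/4<z_+$ at all $s$. Also, $z$ is bounded below, because $T$ and $H$ are bounded and $z'>0$ at large negative $z$. As $s\to\infty$, the right-hand side of Eq.~\eqref{eq:z} tends to $18(z-z_-)(z-z_+)$, uniformly on bounded sets. For any small $\eta>0$ and large enough $s$, $z'$ is therefore below a negative constant for $z_-+\eta\le z\le1/4$, and above a positive constant for $z\le z_--\eta$. Hence $z\to z_-$, which completes the proof of (a) and (b).

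\subsection{Positivity of the quartic}

For $0\le z\le u_*/2$, the minimum of $4uz-2u^2$ over $0\le u\le u_*$ is at $u_*$. Using $h\le1$ and $v\le1/60$,
\begin{equation}
z'\ge\left(24w-\tfrac{28}3\right)z+0.897-12w^2\,.
\end{equation}
For $w\le1/4$ and $z=0$ this gives $z'\ge0.147$. For $w=\frac14+q$ with $0\le q\le\frac34$, take $z=\frac45q^2$, which is below $u_*/2$. With Eq.~\eqref{eq:wv},
\begin{equation}
\left(z-\tfrac45q^2\right)'\ge z'+24\,q\left(\tfrac14+q\right)(1.05-q)\ge0.147+0.3\,q+\tfrac{68}{15}\,q^2-4.8\,q^3>0\,.
\end{equation}
A solution that starts above the curve $z=\frac45[\max(0,w-\frac14)]^2$ thus stays above it. This proves (c).

\section{Dependence on the gauge-scalar loops}\label{app:C}

Let us multiply the $A_5$ contributions by $n\in[0,1]$. The KK prescription is $n=1$. The value $n=0$ gives the ordinary four-dimensional coefficients, which govern the leading order in $4+\epsilon$ dimensions. For three families,
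\begin{equation}
b=\frac{13-5n}6\,,\qquad d_k=\left(3+\frac n2\right)(C_k+C_{k+1})-nC_1\,,\qquad u_*=\frac{d_0-b}5=\frac{151-11n}{150}\,.
\end{equation}
At $X_1=\dots=X_4=0$ the quartic obeys $z'=18z^2-\ell z+c$, where
\begin{equation}
\ell=\frac{72}5-b-4u\,,\qquad c=\frac{33}{50}(3+n)-2u^2\,.
\end{equation}
A positive attractive root exists if $\ell>0$, $c>0$ and $\ell^2>72c$.

At $u=u_*$, $c$ increases with $n$, from $c>0.14$ at $n=1/5$ to $202/225$ at $n=1$. Moreover $\ell=(1231+169n)/150$, so that $\ell^2>67>72c$. The fixed point of section~\ref{sec:4-2} thus persists, with a positive quartic, for $1/5\le n\le1$.

At $u=0$, both $\ell$ and $c$ are positive. The combination $\ell^2-72c$ decreases with $n$, and equals $1.696$ at $n=1/5$. For $0\le n\le1/5$ there is therefore a complete fixed point with all the Yukawas free.

In both cases $d_k-b\ge5u_*>2u$, so the quark and lepton Yukawas are attracted to zero.

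\end{document}
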